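# Potential theory on trees and arbitrary metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the nonlinear capacities of every complete separable metric measure space are comparable with those of the boundary of a tree. Arcozzi, Rochberg, Sawyer and Wick proved this for bounded Ahlfors-regular spaces. We need no regularity, doubling or finite dimensionality of the space. One tree serves for all doubling radial kernels and all $1<p<\infty$, with constants independent of the space. The result fails at $p=1$, and on compact connected spaces its analogue for the classical linear capacity characterizes finite Nagata dimension.

**Contents.** 1. Introduction. 2. A Metric Space, a Measure, and a Tree. 3. A Pointwise Inequality. 4. Proof of Theorem 1. 5. Tree Capacity and the Recursive Formula. 6. The Endpoint and Nagata Dimension.

## 1. Introduction

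The capacity of a set depends on how its parts interact at all scales, and for this reason it is seldom easy to estimate. On the boundary of a tree the interaction is as simple as it can be, because two balls are either nested or disjoint. One would therefore like to know which spaces have the same potential theory as a tree.

For linear capacities, Benjamini and Peres [BP] showed that the interval does, and Pemantle and Peres [PP] treated Euclidean cubes. Arcozzi, Rochberg, Sawyer and Wick [ARSW] proved a nonlinear theorem for bounded Ahlfors-regular spaces. Their tree is that of Christ's dyadic cubes [Ch], and their comparison rests on the inequality of Muckenhoupt, Wheeden and Wolff [MW], [HW]. Comparisons of this type have since been applied to the quasi-additivity of capacity [Ca] and to Hardy inequalities [CF].

For irregular measures, the closest results come from weighted theory. Verbitsky and Wheeden [VW] reduced positive operators to dyadic ones on spaces of homogeneous type with a group structure. Cascante, Ortega and Verbitsky [COV] proved Wolff inequalities for general measures in $\mathbb R^n$. Kairema [Ka] treated pairs of measures on geometrically doubling spaces, by means of finitely many adjacent dyadic systems. All of these works assume that the space is finite dimensional in a quantitative sense. Moreover, no single grid chosen in advance can be expected to suit every measure. If $m$ is Lebesgue measure on $[0,1/2]$, the usual dyadic tree places the points just to the right of $1/2$ far from all the mass.

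In this article we remove the hypotheses on the space and on the measure, and we keep a single tree. To our knowledge the result is new even for Riesz potentials of a general measure on the real line.

The proof has three ingredients. The first is that only the balls on which the measure doubles matter, since along a run of other balls the measure decays so fast that their contribution is absorbed at a larger scale. This principle is familiar from nonhomogeneous harmonic analysis, and it underlies the restricted testing theorems of [HLS] and [CL]. We combine it with the modified maximal function of Nazarov, Treil and Volberg [NTV].

The second is a tree whose cells are built around doubling balls. It is related to the lattice of David and Mattila [DM], extended to geometrically doubling spaces in [VZ]. We observe that doubling balls have bounded packing numbers in any metric space, so that no assumption on the dimension is needed. Local growth of a measure replaces dimension in a similar way in the theory of metric embeddings [KLMN].

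The third ingredient makes the tree independent of the kernel and of the exponent. Different kernels call for different doubling thresholds, and we give each threshold its own arithmetic progression of levels.

### 1.1. Main Results and Outline of the Contents

A *metric measure space* $(X,\rho,m)$ is a complete separable metric space with a nonzero Borel measure which is finite on balls. Balls are closed: $B(x,r)=\{y:\rho(x,y)\le r\}$.

A *profile* with constant $\kappa\ge2$ is a Borel function $k:X\times(0,\infty)\to(0,\infty)$ such that
$$k(x,\cdot)\ \text{is nonincreasing},\qquad k(x,r)\le\kappa\,k(x,2r).$$
We put $k(x,0)=\lim_{r\to0}k(x,r)$. The main example is the Riesz profile $r^{-\beta}$, $\beta>0$. For $1<p<\infty$ and $p'=p/(p-1)$, the potential, capacity and energy are
$$Kf(x)=\int_Xk(x,\rho(x,y))f(y)\,dm(y),$$
$$\operatorname{Cap}_X(E)=\inf\{\|f\|_{L^p(m)}^p:\ f\ge0,\ Kf\ge1\text{ on }E\},$$
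$$\mathcal E_X(\omega)=\int_X\Big(\int_Xk(x,\rho(x,y))\,d\omega(x)\Big)^{p'}dm(y).$$
In [ARSW] the capacity of a compact set is defined in the dual way, as the supremum of $\mathcal E_X(\omega)^{1-p}$ over the probability measures $\omega$ on it (see [AH]). We treat both definitions.

Since $X$ may be unbounded, the vertices $\alpha$ of our trees have levels $d(\alpha)\in\mathbb Z$. Each vertex has a parent one level lower, and at least one and at most countably many children. Any two vertices have a common ancestor. The boundary $\partial T$ consists of the paths $\zeta=(\zeta_j)_{j\in\mathbb Z}$, where $\zeta_j$ has level $j$ and is the parent of $\zeta_{j+1}$. For a fixed $\delta\in(0,1)$ it is a complete separable space under the ultrametric
$$\rho_T(\zeta,\xi)=\delta^{\max\{j:\ \zeta_j=\xi_j\}}\qquad(\zeta\ne\xi).$$
Its balls are the sets $\partial S(\alpha)$ of paths through a vertex $\alpha$. Given a measure $m_T$ on $\partial T$ and a map $\Lambda:\partial T\to X$, we define $K_T$, $\operatorname{Cap}_{\partial T}$ and $\mathcal E_{\partial T}$ as above, using $m_T$ and the kernel $k(\Lambda\zeta,\rho_T(\zeta,\xi))$.

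**Theorem 1.** *Every metric measure space $(X,\rho,m)$ admits a tree $T$, a Borel measure $m_T$ on $\partial T$, and a proper $1$-Lipschitz surjection $\Lambda:\partial T\to X$ with $\Lambda_*m_T=m$, having the following properties. Let $k$ be any profile and let $1<p<\infty$. Below, $C$ depends only on $\kappa$ and $p$.*

*(i) For every set $F\subseteq\partial T$,*
$$\operatorname{Cap}_X(\Lambda(F))\le\operatorname{Cap}_{\partial T}(F)\le C^p\operatorname{Cap}_X(\Lambda(F)).$$
*In particular, $\operatorname{Cap}_X(E)\approx\operatorname{Cap}_{\partial T}(\Lambda^{-1}(E))$ for every $E\subseteq X$.*

*(ii) For every finite Borel measure $\nu$ on $\partial T$,*
$$\mathcal E_{\partial T}(\nu)\le\mathcal E_X(\Lambda_*\nu)\le C^{p'}\mathcal E_{\partial T}(\nu).$$
*For compact $F$, (i) also holds with the dual definition of capacity.*

*(iii) If $m$ is doubling, then $m_T(B(\zeta,r))\approx m(B(\Lambda\zeta,r))$ for all $\zeta$ and $r>0$, with constants depending only on the doubling constant.*

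If $X$ is bounded and Ahlfors $Q$-regular, then so is $\partial T$, by (iii). On both spaces the kernel
$$[m(B(x,\rho(x,y)))+m(B(y,\rho(x,y)))]^{-s}\tag{1.1}$$
of [ARSW] is comparable with the Riesz kernel with $\beta=Qs$. Thus Theorem 1 contains [ARSW, Theorem 1].

In the regular case, [ARSW] also identifies the capacity with one that can be computed by a recursion. We obtain this under a one-sided condition which does not imply doubling.

**Theorem 2.** *Let $\operatorname{diam}X\le1/4$, $k(x,r)=r^{-\beta}$ and $1<p<\infty$. Suppose that*
$$\int_{B(x,r)}\rho(x,y)^{-\beta}\,dm(y)\le A\,r^{-\beta}m(B(x,2r))\qquad(x\in X,\ 0<r\le1).\tag{1.2}$$
*In the tree of Theorem 1, put $w(\alpha)=\delta^{-\beta p'd(\alpha)}m_T(\partial S(\alpha))$ and*
$$\operatorname{Cap}(F)=\inf\Big\{\sum_{d(\alpha)\ge0}\varphi(\alpha)^pw(\alpha)^{1-p}:\ \varphi\ge0,\ \sum_{j\ge0}\varphi(\zeta_j)\ge1\text{ for }\zeta\in F\Big\},$$
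*where vertices with $w(\alpha)=0$ are omitted from both sums. Then $\operatorname{Cap}_X(\Lambda(F))\approx\operatorname{Cap}(F)$ for all $F\subseteq\partial T$, with constants depending only on $\beta$, $p$ and $A$.*

The last theorem shows that $p>1$ is necessary. For a compact metric space $Y$, the classical energy and capacity are
$$I_Y(\nu)=\iint\rho_Y(\zeta,\xi)^{-\beta}d\nu(\zeta)\,d\nu(\xi),\qquad\operatorname{cap}_Y(F)=\sup I_Y(\nu)^{-1},$$
the supremum being over probability measures on $F$. A space has *finite Nagata dimension* [LS] if there are $L$ and $n$ with this property: for each $r>0$ it has a cover by sets of diameter at most $Lr$, such that every set of diameter at most $r$ meets at most $n+1$ members.

**Theorem 3.** *Let $X$ be compact and connected, and let $0<\beta<1$. The following are equivalent.*

*(a) $X$ has finite Nagata dimension.*

*(b) There are a compact ultrametric space $Y$ and a Lipschitz surjection $\Lambda:Y\to X$ such that $\operatorname{cap}_Y(F)\approx\operatorname{cap}_X(\Lambda(F))$ for all compact $F\subseteq Y$.*

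*If (a) fails and $m$ has full support, then Theorem 1(i) with $p=1$ and $k=r^{-\beta}$ is false for every choice of $T$, $m_T$, proper Lipschitz surjection $\Lambda$, and constant $C$.*

Two limitations should be noted. When $m$ is not doubling, (1.1) need not be comparable with a kernel coming from a profile, and we make no claim about it. We also do not claim a recursive formula without (1.2).

Section 2 constructs the tree. Section 3 compares the potentials pointwise, and Section 4 deduces Theorem 1 and a corollary on trace inequalities. Sections 5 and 6 prove Theorems 2 and 3.

### 1.2. Some Examples

1. Theorem 1 applies to Riesz kernels and any Radon measure on $\mathbb R^n$, with constants independent of $n$. It applies equally in separable Banach spaces.
2. The functions $\log(e+1/r)$ and $r^{-\beta(x)}$, with $\beta(\cdot)\ge0$ bounded and Borel, are profiles.
3. If $m$ is doubling, $m(B(x,r))^{-s}$ is a profile. By (iii), Theorem 1 then holds with the kernel (1.1) on both spaces.
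4. Condition (1.2) holds on bounded Ahlfors $Q$-regular spaces when $\beta<Q$. For $\beta<1$ it also holds for the nondoubling measure $e^{-1/y}dy$ on $[0,1/4]$.
5. The Hilbert cube $\prod_n[0,2^{-n}]\subset\ell^2$ has infinite Nagata dimension, since this dominates the topological dimension [LS]. With any finite measure of full support, it has a tree model for all $p>1$ and none for $p=1$ and $\beta<1$.

**Notation.** *We write $a\lesssim b$ if $a\le Cb$, with $C$ depending only on the parameters named in the statement being proved, and $a\approx b$ if also $b\lesssim a$. Functions are Borel, and $0\cdot\infty=0$. We put $r_j=\delta^j$ and $m_T(\alpha)=m_T(\partial S(\alpha))$, and we fix a point $x_0\in X$.*

## 2. A Metric Space, a Measure, and a Tree

*We first show that a sequence of maps, each rounding the points of $X$ to a given precision, generates a tree. We then choose the maps so that points where $m$ doubles are rounded to centers of cells with large mass.*

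### 2.1. Trees Generated by Rounding Maps

Let $0<\delta\le1/4$. Suppose that the maps $\phi_j:X\to X$, $j\in\mathbb Z$, satisfy:

- **(R1)** $\rho(\phi_j(x),x)\le r_j/4$ for all $x$;
- **(R2)** $\phi_j(B(x,r_{j+1}))$ is a finite set for all $x$;
- **(R3)** $\phi_j\equiv x_0$ on $B(x_0,r_j/4)$ when $j$ is odd and negative.

Consider the sequences $\zeta=(\zeta_j)_{j\in\mathbb Z}$ in $X$ with $\zeta_j=\phi_j(\zeta_{j+1})$ for all $j$. The vertices of $T$ are the pairs $(j,\zeta_j)$ occurring in such sequences, and $(j,\zeta_j)$ is the parent of $(j+1,\zeta_{j+1})$. We write $\zeta_j$ for both the vertex and the point.

**Lemma 4.** *$T$ is a tree whose boundary is the set of these sequences. The limit $\Lambda\zeta=\lim_{j\to\infty}\zeta_j$ exists, and $\Lambda:\partial T\to X$ is $1$-Lipschitz, proper, closed and onto. Moreover,*
$$\rho(\zeta_j,\Lambda\zeta)\le r_j/2,\tag{2.1}$$
$$\rho(\Lambda\zeta,x)\le r_{j+1}/2\ \Longrightarrow\ \zeta_j\in\phi_j(B(x,r_{j+1})),\tag{2.2}$$
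$$\rho_T(\zeta,\xi)\le8\delta^{-2}\big(1+\rho(x_0,\Lambda\zeta)+\rho(x_0,\Lambda\xi)\big).\tag{2.3}$$

**Proof.** Each level is countable by (R2) and separability. By (R1) and completeness, the limit exists and satisfies (2.1). Applying (2.1) at level $j+1$ gives (2.2).

If $j$ is odd and negative and $\rho(x_0,\Lambda\zeta)\le r_j/8$, then $\rho(x_0,\zeta_{j+1})\le r_j/4$, so $\zeta_j=x_0$. Hence any two vertices have a common ancestor, and (2.3) holds. If $\zeta_j=\xi_j$, then $\rho(\Lambda\zeta,\Lambda\xi)\le r_j$ by (2.1). Thus $\Lambda$ is $1$-Lipschitz.

Suppose that $\Lambda\zeta^n\to x$. By (2.2) and (R2), for each $j$ the points $\zeta^n_j$ take finitely many values. A diagonal argument gives a subsequence converging in $\partial T$. Therefore $\Lambda$ is proper and closed.

Finally, given $x\in X$ and $n\ge1$, put $x^n_j=x$ for $j>n$ and $x^n_j=\phi_j(x^n_{j+1})$ for $j\le n$. Then $\rho(x^n_j,x)\le r_j/2$ for all $j$, so $x_j^n\in\phi_j(B(x,r_{j+1}))$ for $j\le n$. A diagonal argument gives $\zeta\in\partial T$ with $\rho(\zeta_j,x)\le r_j/2$ for all $j$, and so $\Lambda\zeta=x$. ∎

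### 2.2. Moving Measures

**Lemma 5.** *A closed continuous surjection $\Psi:Y\to Z$ between complete separable metric spaces has a Borel right inverse $\sigma$. In particular, each Borel measure $\omega$ on $Z$ is the image under $\Psi$ of the measure $\sigma_*\omega$.*

**Proof.** We use the theorem of Kuratowski and Ryll-Nardzewski [Ke, Theorem 12.13]. It says that a family of nonempty closed sets $\Gamma(z)\subseteq Y$ has a Borel selection if $\{z:\Gamma(z)\cap U\neq\emptyset\}$ is Borel for each open $U$. For $\Gamma(z)=\Psi^{-1}(z)$ this set is $\Psi(U)$, a countable union of closed sets. ∎

The lemma applies to $\Lambda$, and to every continuous surjection between compact metric spaces.

### 2.3. The Tree Associated with $m$

From now until the end of Section 5, $\delta=2^{-6}$. Put $V_j(x)=m(B(x,r_j))$. For $N=2,4,8,\dots$ let
$$J_N=\{\text{odd multiples of }N\},\qquad D_N=\delta^{-2N^2}.$$
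The sets $J_N$ are disjoint progressions of step $2N$, and they exhaust the nonzero even integers. For $j\in J_N$, the *doubling points* of level $j$ form the set
$$G_j=\{x:\ 0<V_{j-1}(x)\le D_NV_{j+1}(x)\}.$$
Let $Z_j$ be a maximal subset of $G_j$ whose points are at mutual distance at least $r_j/10$. It may be empty. If $j$ is odd or zero, put $Z_j=\{x_0\}$.

**Lemma 6.** *If $j\in J_N$, each ball $B(x,r_j)$ contains at most $D_N$ points of $Z_j$.*

**Proof.** For each such point $z$,
$$B(z,r_{j+1})\subseteq B(x,2r_j)\subseteq B(z,r_{j-1}).$$
The balls on the left are pairwise disjoint. Each has positive measure, and this measure is at least $D_N^{-1}m(B(x,2r_j))$. ∎

Fix a dense sequence $(a_n)$ in $X$. If $B(x,r_j/4)$ meets $Z_j$, let $\phi_j(x)$ be a point of $Z_j$ nearest to $x$; one exists by Lemma 6. Otherwise let $\phi_j(x)$ be the first $a_n$ lying in $B(x,r_j/4)$.

Properties (R1) and (R3) are clear. For (R2), choose $n$ with $\rho(a_n,x)\le r_j/8$. Then
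$$\phi_j(B(x,r_{j+1}))\subseteq\big(Z_j\cap B(x,r_j)\big)\cup\{a_1,\dots,a_n\},$$
which is finite. Let $T$ and $\Lambda$ be given by Lemma 4, let $\sigma$ be a Borel right inverse of $\Lambda$, and put $m_T=\sigma_*m$. Then $\Lambda_*m_T=m$, and hence
$$m_T(\zeta_j)\le V_j(\Lambda\zeta).\tag{2.4}$$
If $X$ is bounded, then $\phi_j\equiv x_0$ for every odd $j$ with $r_j\ge4\operatorname{diam}X$, so $\operatorname{diam}\partial T\approx\operatorname{diam}X$.

We call a vertex $\alpha$ of level $j$ *$N$-heavy* if $m_T(\alpha)>0$ and
$$m(B(\Lambda\xi,4r_j))\le D_N\,m_T(\alpha)\quad\text{for all }\xi\in\partial S(\alpha).$$

**Lemma 7.** *If $j\in J_N$ and $\Lambda\zeta\in G_j$, then $\zeta_j$ is $N$-heavy.*

**Proof.** By maximality, $\Lambda\zeta$ is within $r_j/10$ of $Z_j$. By (2.1), $\zeta_{j+1}$ is within $r_j/128$ of $\Lambda\zeta$. Hence $z=\zeta_j=\phi_j(\zeta_{j+1})$ belongs to $Z_j$.

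If $\Lambda\xi\in B(z,r_{j+1})$, then $\rho(\xi_{j+1},z)\le3r_j/128<r_j/20$. So $z$ is the only point of $Z_j$ nearest to $\xi_{j+1}$, and $\xi_j=z$. Thus $\partial S(\zeta_j)\supseteq\Lambda^{-1}(B(z,r_{j+1}))$, and
$$m_T(\zeta_j)\ge V_{j+1}(z)\ge D_N^{-1}V_{j-1}(z)>0.$$
Finally, $B(\Lambda\xi,4r_j)\subseteq B(z,r_{j-1})$ for every $\xi\in\partial S(\zeta_j)$, by (2.1). ∎

The next lemma uses the growth condition
$$\lim_{R\to\infty}R^{-N}m(B(x_0,R))=0,\tag{2.5}$$
which is automatic when $m$ is finite.

**Lemma 8.** *Assume (2.5). If $V_j(x)>0$, there is $i\in J_N$ with $i\le j$, $x\in G_i$, and*
$$V_j(x)\le D_N\,\delta^{N(j-i)}V_i(x).\tag{2.6}$$

**Proof.** Let $i\le j$ be any integer such that $x\notin G_l$ for all $l\in J_N$ with $i<l<j$. For each of these $l$ we have $V_{l+1}(x)\le D_N^{-1}V_{l-1}(x)$. There are at least $(j-i)/(2N)-1$ of them, and the intervals $[l-1,l+1]$ are disjoint subintervals of $[i,j]$. Hence
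$$V_j(x)\le D_N^{1-(j-i)/(2N)}V_i(x),$$
which is (2.6).

By (2.5), the right side of (2.6) tends to $0$ as $i\to-\infty$. Therefore $x\in G_i$ for some $i\in J_N$ with $i\le j$. The largest such $i$ has the required properties. ∎

## 3. A Pointwise Inequality

*We bound the potential of $f$ on $X$, at every point, by the tree potential of a maximal function of $f$. This takes the place of the Muckenhoupt–Wheeden–Wolff inequality in the proof of [ARSW].*

For $f\ge0$, let
$$Mf(y)=\sup_{j\in\mathbb Z}\frac1{m(B(y,4r_j))}\int_{B(y,2r_j)}f\,dm,$$
with $0/0=0$. This is a variant of the maximal function of [NTV], and we recall the usual proof of its boundedness.

**Lemma 9.** *For $1<q<\infty$, $M$ is bounded on $L^q(m)$, with a bound depending only on $q$.*

**Proof.** Clearly $\|Mf\|_\infty\le\|f\|_\infty$. Let $f\in L^1(m)$ and $\lambda>0$, and restrict the supremum to $j\ge j_0$. For $j=j_0,j_0+1,\dots$ in turn, select a maximal disjoint family of balls $B(y,2r_j)$ whose quotient exceeds $\lambda$ and which miss the balls selected before. Only countably many balls are selected, since they are disjoint and have positive measure.

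If the quotient at $(y,j)$ exceeds $\lambda$, then $B(y,2r_j)$ meets a selected ball $B(y',2r_i)$ with $i\le j$, so $y\in B(y',4r_i)$. The measures of the enlarged balls $B(y',4r_i)$ sum to at most $\|f\|_1/\lambda$. Letting $j_0\to-\infty$ gives $m(Mf>\lambda)\le\|f\|_1/\lambda$, and Marcinkiewicz interpolation concludes the proof. ∎

Now fix $\kappa$ and $p$. Put $\gamma=\log_2\kappa\geq1$ and $t=(1+p)/2$, so that $1<t<p$ and $t'>p'$. Let $N$ be the least power of two with $N\ge t'(\gamma+1)$, and let $\theta=\delta^{N/t'}$. Then
$$N>\gamma p',\qquad\theta\le\delta^{\gamma+1}=\kappa^{-6}/64.\tag{3.1}$$
For $0\le f\in L^p(m)$ and $\alpha\in T$, define
$$g=f+(M(f^t))^{1/t},\qquad g_\alpha=\inf_{\xi\in\partial S(\alpha)}g(\Lambda\xi).$$
By Lemma 9, $\|g\|_p\le C_p\|f\|_p$.

**Lemma 10.** *Assume (2.5). For every $\zeta\in\partial T$ and $j\in\mathbb Z$,*
$$\int_{B(\Lambda\zeta,r_j)}f\,dm\le D_N^2\sum_{\substack{i\le j\\ \zeta_i\ N\text{-heavy}}}\theta^{j-i}\,m_T(\zeta_i)\,g_{\zeta_i}.$$
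*In fact, if the left side is nonzero, it is bounded by $D_N^2$ times a single term of the sum.*

**Proof.** Let $x=\Lambda\zeta$. We may assume $V_j(x)>0$. Take $i$ from Lemma 8. By Lemma 7, $\zeta_i$ is $N$-heavy, so (2.6) gives
$$V_j(x)\le D_N^2\,\delta^{N(j-i)}m_T(\zeta_i).$$
If $y=\Lambda\xi$ with $\xi\in\partial S(\zeta_i)$, then $\rho(x,y)\le r_i$, so $B(x,r_j)\subseteq B(y,2r_i)$. Therefore
$$\int_{B(x,r_j)}f^t\,dm\le m(B(y,4r_i))\,g(y)^t\le D_N\,m_T(\zeta_i)\,g(y)^t.$$
By Hölder's inequality,
$$\int_{B(x,r_j)}f\,dm\le V_j(x)^{1/t'}\Big(\int_{B(x,r_j)}f^t\,dm\Big)^{1/t}\le D_N^2\,\theta^{j-i}m_T(\zeta_i)\,g(y).$$
Now take the infimum over $\xi$. ∎

**Proposition 11.** *Let $k$ be a profile and let $1<p<\infty$.*

*(a) For each $h\ge0$ on $\partial T$ there is $f\ge0$ on $X$ with $\|f\|_{L^p(m)}=\|h\|_{L^p(m_T)}$ and $K_Th\le(Kf)\circ\Lambda$ everywhere.*

*(b) For each $0\le f\in L^p(m)$ there is $h\ge0$ on $\partial T$ with $\|h\|_{L^p(m_T)}\le C\|f\|_{L^p(m)}$ and $(Kf)\circ\Lambda\le K_Th$ everywhere. Here $C$ depends only on $\kappa$ and $p$.*

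**Proof.** Throughout, $x=\Lambda\zeta$.

(a) Take $f=h\circ\sigma$. The norms agree because $m_T=\sigma_*m$. Since $\rho_T(\zeta,\sigma y)\ge\rho(x,y)$,
$$K_Th(\zeta)=\int_Xk(x,\rho_T(\zeta,\sigma y))f(y)\,dm(y)\le Kf(x).$$

(b) Let $v(y)=(1+\rho(x_0,y))^{-\gamma}$. We distinguish two cases, of which only the first occurs when $m$ is finite.

**Case 1: $v\in L^{p'}(m)$.** Then $m(B(x_0,R))\le(1+R)^{\gamma p'}\|v\|_{p'}^{p'}$, so (2.5) holds by (3.1). Put
$$k_j=k(x,r_j),\qquad k_{-\infty}=\lim_{j\to-\infty}k_j,\qquad\Delta_j=k_j-k_{j-1}\ge0.$$
We have $k_{j+1}\le\kappa^6k_j$. The quantity $k_{-\infty}+\sum_{j:\,r_j\ge r}\Delta_j$ equals $k_n$ if $r_{n+1}<r\le r_n$, and it equals $k(x,0)$ if $r=0$. In both cases it is at least $\kappa^{-6}k(x,r)$. Hence
$$\kappa^{-6}Kf(x)\le k_{-\infty}\int_Xf\,dm+\sum_j\Delta_j\int_{B(x,r_j)}f\,dm.\tag{3.2}$$
Write $\tilde g=g\circ\Lambda$. The first term is at most $K_T\tilde g(\zeta)$, because $f\le g$ and $\Lambda_*m_T=m$. By Lemma 10, with $l=j-i$, the second is at most
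$$D_N^2\sum_{l\ge0}\theta^l\sum_i\Delta_{i+l}\int_{\partial S(\zeta_i)}\tilde g\,dm_T=D_N^2\sum_{l\ge0}\theta^l\int_{\partial T}\Big(\sum_{i:\ \xi_i=\zeta_i}\Delta_{i+l}\Big)\tilde g(\xi)\,dm_T(\xi).$$
If $\rho_T(\zeta,\xi)=r_n$, the inner sum is at most $k_{n+l}\le\kappa^{6l}k_n$. If $\xi=\zeta$, it is at most $k(x,0)$. So it never exceeds $\kappa^{6l}k(x,\rho_T(\zeta,\xi))$.

By (3.1), $\sum_l(\theta\kappa^6)^l\le2$. The second term in (3.2) is therefore at most $2D_N^2K_T\tilde g(\zeta)$, and we may take $h=3\kappa^6D_N^2\,\tilde g$.

**Case 2: $v\notin L^{p'}(m)$.** We may assume $\|f\|_p>0$. By the converse of Hölder's inequality, there is $g_0\ge0$ with $\|g_0\|_p=\|f\|_p$ and $\int g_0v\,dm=\infty$. Iterating the doubling property of $k$ gives $k(x,r)\ge\kappa^{-1}k(x,1)r^{-\gamma}$ for $r\ge1$. Together with (2.3), this yields
$$k(x,\rho_T(\zeta,\xi))\ge c_\zeta\,v(\Lambda\xi)\quad\text{for all }\xi,$$
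with $c_\zeta>0$. Hence $h=g_0\circ\Lambda$ satisfies $K_Th\equiv\infty$. ∎

## 4. Proof of Theorem 1

*Proposition 11 holds at every point. It therefore compares the capacities of arbitrary sets, as well as energies and trace inequalities.*

**Proof of Theorem 1.** Take $T$, $m_T$ and $\Lambda$ from Section 2.3. They depend on neither $k$ nor $p$.

(i) If $h$ is admissible for $F$, the function $f$ of Proposition 11(a) is admissible for $\Lambda(F)$. If $f\in L^p(m)$ is admissible for $\Lambda(F)$, the function $h$ of Proposition 11(b) is admissible for $F$. This gives the two inequalities. For the last assertion, note that $\Lambda(\Lambda^{-1}(E))=E$.

(ii) By Tonelli's theorem and duality,
$$\mathcal E_X(\Lambda_*\nu)^{1/p'}=\sup_{f\ge0,\ \|f\|_p\le1}\int(Kf)\circ\Lambda\,d\nu,\qquad\mathcal E_{\partial T}(\nu)^{1/p'}=\sup_{h\ge0,\ \|h\|_p\le1}\int K_Th\,d\nu.$$
Proposition 11 compares the two suprema. If $F$ is compact, Lemma 5 shows that $\Lambda_*$ maps the probability measures on $F$ onto those on $\Lambda(F)$. The statement about the dual capacities follows.

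(iii) Suppose that $0<m(B(x,2r))\le C_0\,m(B(x,r))$ for all $x$ and $r>0$. Choose a power of two $N\geq2$ with $D_N\ge C_0^{12}$. Then $G_i=X$ for all $i\in J_N$.

Given $r$, let $r_j\le r<r_{j-1}$, so that $B(\zeta,r)=\partial S(\zeta_j)$. Pick $i\in J_N$ with $j\le i<j+2N$. With $x=\Lambda\zeta$, (2.4) and Lemma 7 give
$$m(B(x,r))\ge m_T(\zeta_j)\ge m_T(\zeta_i)\ge D_N^{-1}V_i(x)\ge D_N^{-1}C_0^{-12N}m(B(x,r)).\qquad∎$$

The following extends the transfer of trace inequalities in [ARSW, Section 5.4].

**Corollary 12.** *Let $\mu$ be a Borel measure on $X$, and let $\nu$ be any Borel measure on $\partial T$ with $\Lambda_*\nu=\mu$, for instance $\sigma_*\mu$. For $1<p<\infty$ and $0<q<\infty$,*
$$\|K_T\|_{L^p(m_T)\to L^q(\nu)}\le\|K\|_{L^p(m)\to L^q(\mu)}\le C\,\|K_T\|_{L^p(m_T)\to L^q(\nu)},$$
*where $C$ depends only on $\kappa$ and $p$.*

**Proof.** Take $L^q(\nu)$ norms in Proposition 11. ∎

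If $k=k(r)$ vanishes at infinity, then
$$K_Th=\sum_{\alpha\in T}\big(k(r_{d(\alpha)})-k(r_{d(\alpha)-1})\big)\,\chi_{\partial S(\alpha)}\int_{\partial S(\alpha)}h\,dm_T .$$
So the two-weight problem for $K$, on any metric measure space, is equivalent to the problem for one positive dyadic operator. That operator does not depend on $\mu$, $p$ or $q$.

## 5. Tree Capacity and the Recursive Formula

*Under (1.2), each heavy vertex controls the contribution of all its descendants along a path. This reduces the tree potential to a weighted Hardy operator.*

**Proof of Theorem 2.** Since $\operatorname{diam}X\le1/4$, we have $\phi_0\equiv x_0$. So there is a single vertex $o$ of level $0$, and $\partial S(o)=\partial T$. Put $a(\alpha)=r_{d(\alpha)}^{-\beta}m_T(\alpha)$. The substitution $\varphi=au$ gives
$$\operatorname{Cap}(F)=\inf\Big\{\sum_{d(\alpha)\ge0}u(\alpha)^pm_T(\alpha):\ u\ge0,\ \sum_{j\ge0}a(\zeta_j)u(\zeta_j)\ge1\text{ for }\zeta\in F\Big\}.$$

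**Step 1.** Let $u$ be admissible, and put $h(\xi)=\sup_{j\ge0}u(\xi_j)$. Then $\|h\|_p^p\le\sum_\alpha u(\alpha)^pm_T(\alpha)$. For $\zeta\in F$,
$$1\le\sum_{j\ge0}r_j^{-\beta}\int_{\partial S(\zeta_j)}h\,dm_T\le(1-\delta^\beta)^{-1}K_Th(\zeta).$$
By Theorem 1, $\operatorname{Cap}_X(\Lambda(F))\lesssim\operatorname{Cap}(F)$.

**Step 2.** Let $f\in L^p(m)$ be admissible for $\Lambda(F)$. Use the notation of Section 3 with $\kappa=2^{\max(\beta,1)}$, so that $\theta\le\delta^{\beta+1}$, and write "heavy" for "$N$-heavy".

The vertex $o$ is heavy. When $j\ge0$, a term with $i<0$ in Lemma 10 is at most the term with $i=0$. Hence, for $\zeta\in F$ and $x=\Lambda\zeta$,
$$1\le Kf(x)\lesssim\sum_{j\ge0}r_j^{-\beta}\int_{B(x,r_j)}f\,dm\lesssim\sum_{\substack{i\ge0\\ \zeta_i\text{ heavy}}}a(\zeta_i)\,g_{\zeta_i}.\tag{5.1}$$

The numbers $g_\alpha$ are nondecreasing along paths. They are finite at heavy vertices, since these have positive mass. Put $u(o)=g_o$. If $\alpha$ is heavy and $d(\alpha)>0$, put
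$$u(\alpha)=(g_\alpha^p-g_{\alpha^*}^p)^{1/p},$$
where $\alpha^*$ is the nearest heavy proper ancestor of $\alpha$. At all other vertices put $u=0$. Whenever $i\geq0$ and $\xi_i$ is heavy,
$$\sum_{l=0}^iu(\xi_l)^p=g_{\xi_i}^p\le g(\Lambda\xi)^p.\tag{5.2}$$
Thus $\sum_{l\ge0}u(\xi_l)^p\le g(\Lambda\xi)^p$ for every $\xi$. Integrating against $m_T$,
$$\sum_\alpha u(\alpha)^pm_T(\alpha)\le\|g\|_p^p\lesssim\|f\|_p^p.$$

By (5.2) we also have $g_{\zeta_i}\le\sum_{l=0}^iu(\zeta_l)$ for heavy $\zeta_i$. So (5.1) gives
$$1\lesssim\sum_{l\ge0}u(\zeta_l)\sum_{i\ge l}a(\zeta_i).$$
If $u(\zeta_l)\ne0$, then $\zeta_l$ is heavy. By (2.4) and (1.2),
$$\sum_{i\ge l}a(\zeta_i)\le\sum_{i\ge l}r_i^{-\beta}V_i(x)\lesssim\int_{B(x,r_l)}\frac{dm(y)}{\rho(x,y)^{\beta}}\le A\,r_l^{-\beta}m(B(x,2r_l))\le AD_N\,a(\zeta_l).$$
Hence a constant multiple of $u$ is admissible for $F$, and $\operatorname{Cap}(F)\lesssim\operatorname{Cap}_X(\Lambda(F))$. ∎

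The capacity $\operatorname{Cap}$ is that of [ARSW, Section 5] with weight $\pi=w^{1-p}$, and their recursion applies to it. Let $c(\alpha)$ be the capacity of $F\cap\partial S(\alpha)$ in the subtree rooted at $\alpha$. Minimizing over the value of $\varphi(\alpha)$ gives
$$c(\alpha)^{1-p'}=w(\alpha)+\Big(\sum_{\alpha'\text{ child of }\alpha}c(\alpha')\Big)^{1-p'}.$$

## 6. The Endpoint and Nagata Dimension

*The gain in Lemma 10 comes from Hölder's inequality, and it disappears at $p=1$. The reference measure then no longer compensates for the geometry of $X$. We show that a tree model in this case produces Nagata covers.*

**Proof of Theorem 3.** We may assume that $\operatorname{diam}X=1$.

**Step 1: (a) implies (b).** Let $L\ge1$ and $n$ be as in the definition, and put $\delta=1/(8L)$. For $j<0$ let $\phi_j\equiv x_0$. For $j\ge0$ take a Nagata cover at scale $2r_{j+1}$ and choose a point in each member. Let $\phi_j(x)$ be the point chosen in some member containing $x$.

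Then (R1)–(R3) hold, and $\phi_j(B(x,r_{j+1}))$ has at most $n+1$ points. Let $Y=\partial T$ be given by Lemma 4. It is compact because $\Lambda$ is proper.

Let $\nu$ be a probability measure on $Y$. For vertices $\alpha,\alpha'$ of level $j$, put
$$E_{\alpha\alpha'}=\{\zeta\in\partial S(\alpha):\ \operatorname{dist}(\Lambda\zeta,\Lambda(\partial S(\alpha')))\le r_{j+1}/2\}.$$
By (2.2), each $\zeta$ belongs to at most $n+1$ of these sets. Hence
$$(\nu\times\nu)\{\rho(\Lambda\zeta,\Lambda\xi)\le r_{j+1}/2\}\le\sum_{\alpha,\alpha'}\nu(E_{\alpha\alpha'})\nu(E_{\alpha'\alpha})\le\sum_{\alpha,\alpha'}\nu(E_{\alpha\alpha'})^2\le(n+1)\sum_{\alpha}\nu(\partial S(\alpha))^2.$$
The last sum equals $(\nu\times\nu)\{\rho_T\le r_j\}$. Multiplying by $r_j^{-\beta}$ and summing over $j\in\mathbb Z$ gives $I_X(\Lambda_*\nu)\lesssim I_Y(\nu)$. The reverse inequality holds because $\Lambda$ is $1$-Lipschitz. Lemma 5 now gives (b).

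**Step 2: a lower bound for potentials.** Assume either (b), or that Theorem 1(i) holds with $p=1$ and $k=r^{-\beta}$ for some $m$ of full support. In the second case put $Y=\partial T$, which is compact. Rescale the ultrametric so that $\Lambda$ is $1$-Lipschitz, and write
$$U^\nu(\zeta)=\int\rho_Y(\zeta,\xi)^{-\beta}d\nu(\xi).$$
We claim that there is $c>0$ such that, for every ball $B=B(x,2r)$ in $X$ and every probability measure $\nu$ on $\Lambda^{-1}(B)$,
$$\sup_YU^\nu\ge c\,r^{-\beta}.\tag{6.1}$$

Under (b), this follows from $\sup U^\nu\ge I_Y(\nu)$ and
$$I_Y(\nu)^{-1}\le\operatorname{cap}_Y(\Lambda^{-1}(B))\lesssim\operatorname{cap}_X(B)\le(4r)^\beta.$$
In the other case, $(4r)^\beta\chi_B/m(B)$ is admissible for $B$. So there is $h\ge0$ with $\|h\|_{L^1(m_T)}\lesssim r^\beta$ and $K_Th\ge1$ on $\Lambda^{-1}(B)$. Then
$$1\le\int K_Th\,d\nu=\int U^\nu h\,dm_T\lesssim r^\beta\sup U^\nu.$$
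This proves the claim.

Put $L=(2/c)^{1/\beta}$. Suppose that $\nu$ is as in (6.1) and that
$$\nu(B(\zeta,\tau))\le H\tau/r,\qquad\nu(B(\zeta,Lr))\le\varepsilon\qquad(\zeta\in Y,\ \tau>0).$$
Then
$$U^\nu\le\beta\int_0^\infty\min(H\tau/r,\varepsilon)\,\tau^{-\beta-1}d\tau+(Lr)^{-\beta}=\Big(\frac{H^\beta\varepsilon^{1-\beta}}{1-\beta}+\frac c2\Big)r^{-\beta}.$$
Comparing with (6.1), we find
$$H^\beta\varepsilon^{1-\beta}\ge c_1:=(1-\beta)c/2.\tag{6.2}$$

**Step 3: construction of the covers.** For $r>1/2$ the cover $\{X\}$ will do, so let $r\le1/2$. Fix $x\in X$. Since $X$ is connected, the $1$-Lipschitz function $\rho(x,\Lambda(\cdot))$ maps $\Lambda^{-1}(B(x,r))$ onto $[0,r]$. By Lemma 5, normalized Lebesgue measure on $[0,r]$ lifts to a probability measure $\nu_x$ on $\Lambda^{-1}(B(x,r))$. An ultrametric ball of radius $\tau$ has diameter at most $\tau$, so $\nu_x(B(\zeta,\tau))\le\tau/r$.

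The balls of radius $Lr$ form a finite partition of $Y$. By (6.2) with $H=1$, one of them, which we call $P(x)$, satisfies
$$\nu_x(P(x))\ge\varepsilon_0:=c_1^{1/(1-\beta)}.$$
Partition $X$ according to the value of $P(x)$. Since $\Lambda(P(x))$ meets $B(x,r)$, each class has diameter at most $(L+2)r$.

Suppose that a set of diameter at most $r$ contains points $x_1,\dots,x_n$ from distinct classes. The probability measure
$$\nu=\frac1n\sum_{i=1}^n\frac{\nu_{x_i}|_{P(x_i)}}{\nu_{x_i}(P(x_i))}$$
is carried by $\Lambda^{-1}(B(x_1,2r))$. It satisfies the hypotheses of (6.2) with $H=1/\varepsilon_0$ and $\varepsilon=1/n$. Thus $n^{1-\beta}\le c_1^{-1}\varepsilon_0^{-\beta}$, a bound independent of $r$. Hence $X$ has finite Nagata dimension. This proves that (b) implies (a), and also the last assertion of the theorem. ∎
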